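\documentclass[twocolumn,prd]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Upper limits on the production of a molecular $T_{cc}$ in the $\gamma p\to D^{+}\bar T^{-}_{cc}\Lambda_c^{+}$ reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by the proposal to search for the $\bar T_{cc}^-$ at electron-ion colliders, we reexamine the double charm-meson exchange mechanism of $\gamma p\to D^{+}\bar T^{-}_{cc}\Lambda_c^{+}$. The cross section of about 1 pb in current use was obtained with a constant $T_{cc}DD^*$ vertex. We give a gauge-invariant amplitude for an arbitrary vertex and reduce the cross section exactly to an integral with an elementary kernel. The relative momentum of the fusing mesons exceeds 1.93 GeV in every event. We prove a bound, with the best possible constant, on the vertex at such momenta for a state bound by a potential of given depth. With the hadronic form factors of the earlier work, every attractive monotonic potential up to 0.5 GeV deep, the depth found in lattice QCD, gives $\sigma\le12.5$ fb at $\sqrt s=11$ GeV, where 700 fb was predicted, and $\sigma\le0.10$ pb at all energies. For the cutoff wave function of the chiral unitary approach the mechanism vanishes identically. Its cross section measures the short-distance tail of the $T_{cc}$ and not the size of its molecular component.
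\end{abstract}

\maketitle

\section{INTRODUCTION}

Many exotic hadrons lie close to a two-hadron threshold, and production reactions are often proposed as a way to learn whether they are molecules~\cite{Guo}. Such a test works only if the reaction is sensitive to the long-distance part of the wave function~\cite{Hanhart,GHN}. Here we settle this question for the mechanism proposed for exclusive $T_{cc}$ photoproduction, and we bound its cross section at all energies.

The LHCb Collaboration found the $T_{cc}^+$ in the $D^0D^0\pi^+$ spectrum~\cite{LHCb}. Relative to the $D^{*+}D^0$ threshold, its pole has
\begin{equation}
\delta m=-360\pm40^{+4}_{-0}~{\rm keV},\quad \Gamma=48\pm2^{+0}_{-14}~{\rm keV}.
\end{equation}
These values are well described by an isoscalar $S$-wave $DD^*$ molecule~\cite{Feijoo}. Lattice QCD near the physical point finds a $DD^*$ potential that is attractive at all distances and about 0.5 GeV deep~\cite{HAL}.

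Soon after the discovery, Huang, Zhu, Geng and Wang~\cite{Huang} proposed to produce the antiparticle in $\gamma p\to D^{+}\bar T^{-}_{cc}\Lambda_c^{+}$, through the fusion of two virtual anticharmed mesons. They found 0.70 pb at $\sqrt s=11$ GeV and about 1 pb at higher energies, and suggested the cross section as a test of the molecular picture. Their result is the input of later predictions for ultraperipheral collisions~\cite{UPC} and nuclear targets~\cite{Paryev}. Semi-inclusive production, a different observable, was estimated in Ref.~\cite{Shi}. To our knowledge, the exclusive amplitude has only been used with a constant $T_{cc}DD^*$ vertex.

In this work we keep the mechanism of Ref.~\cite{Huang}, restore its gauge invariance and allow for an arbitrary vertex. We show that the vertex is needed only at relative momenta above half the $T_{cc}$ mass. It is familiar from deuteron reactions that constituent exchange probes large momenta. What we add is a sharp inequality for the vertex in this region and the closed-form limits on the cross section that follow from it. No numerical integration is involved.

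Section~\ref{sec:form} contains the amplitude, the kinematics and the proofs of the inequalities. The limits are evaluated and discussed in Sec.~\ref{sec:res}, and Sec.~\ref{sec:sum} summarizes them.

\section{THEORETICAL FORMALISM}\label{sec:form}

We label the reaction $\gamma(k_1)p(k_2)\to D^+(p_1)\bar T_{cc}^-(p_2)\Lambda_c^+(p_3)$. The exchanged mesons carry $q_1=k_1-p_1$ and $q_2=k_2-p_3$. They are $D^{*-}$ and $\bar D^0$ in graph $a$, and $D^-$ and $\bar D^{*0}$ in graph $b$. The masses of the $D$, $D^*$, $T_{cc}$, proton and $\Lambda_c$ are $m=1.87$, $m_*=2.01$, $M=3.875$, $m_p=0.938$ and $m_\Lambda=2.286$ GeV. We write
\begin{gather}
\tau_i=-q_i^2,\qquad S=2k_1\!\cdot k_2=s-m_p^2,\nonumber\\
\delta=m_\Lambda-m_p,\quad \Sigma=m_\Lambda+m_p,\quad C=\tau_2+\delta\Sigma .
\end{gather}

The Lagrangians are those of Ref.~\cite{Huang}. The $ND\Lambda_c$ and $ND^*\Lambda_c$ couplings have magnitudes $g_P=13.98$ and $g_V=5.20$. The $T_{cc}$ couplings in the two graphs have magnitudes $g_a=3.67$ GeV and $g_b=3.92$ GeV. The $D^*D\gamma$ coupling follows from $\Gamma(D^{*+}\to D^+\gamma)=g_\gamma^2|\bm k_\gamma|^3/12\pi=1.334$ keV and is $g_\gamma=0.143$ GeV$^{-1}$. The values quoted in Ref.~\cite{Huang} are $\sqrt2$ times larger than this width formula gives.

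Each exchanged line carries a propagator and a monopole form factor, which we combine into
\begin{equation}
{\cal D}(\tau)=\frac{\Lambda^2-m^2}{(\tau+m^2)(\tau+\Lambda^2)},
\end{equation}
with $\Lambda=m+0.22\,\alpha$ GeV. The function ${\cal D}_*$ is defined in the same way with $m_*$.

The couplings $g_{a,b}$ are pole residues and refer to on-shell constituents. Off shell they are multiplied by a vertex function $f$, equal to 1 at the pole. For an instantaneous interaction, $f$ depends only on the relative momentum $q$ in the $T_{cc}$ rest frame~\cite{Salpeter}. We treat it in the isospin limit. Reference~\cite{Huang} corresponds to $f\equiv1$. Up to phases the amplitudes are
\begin{align}
{\cal M}_a&=g_\gamma g_Pg_a f\,{\cal D}_*(\tau_1){\cal D}(\tau_2)\,\bar u\gamma_5u\nonumber\\
&\quad\times\epsilon_{\alpha\nu\beta\mu}k_1^\alpha\epsilon^\nu q_1^\beta\epsilon_T^{*\mu},\\
{\cal M}_b&=eg_Vg_b f\,{\cal D}(\tau_1){\cal D}_*(\tau_2)\,(j\cdot\epsilon)\nonumber\\
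&\quad\times\bar u(\gamma_\mu+Hq_{2\mu})u\,\epsilon_T^{*\mu},
\end{align}
where $H=\delta/m_*^2$, $\bar uu$ is normalized to twice the mass, and the bare graph has $j=k_1-2p_1$.

Graph $a$ is gauge invariant, but the bare graph $b$ is not. The contact term printed in Eq.~(16) of Ref.~\cite{Huang} adds $2(k_1-p_1)$ to $j$. This gives $k_1\cdot j=-4k_1\cdot p_1\neq0$ and doubles the residue of the $D$ pole. With the opposite sign it would leave $j=-k_1$ and remove the graph. We use instead
\begin{equation}
j^\nu=-2\Big(p_1^\nu-\frac{k_1\cdot p_1}{k_1\cdot k_2}\,k_2^\nu\Big),\qquad k_1\cdot j=0 .\label{eq:j}
\end{equation}
The added term has no $D$ pole. It is the minimal electric proton-pole term, as used for charged-pion photoproduction~\cite{GLV,JPAC}. The average of $|j\cdot\epsilon|^2$ over photon polarizations is $-j^2/2=2p_{1\perp}^2$, where $p_{1\perp}$ is transverse to the collision axis.

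For unpolarized baryons the two graphs do not interfere, because the trace contains $\gamma_5$ and at most three other Dirac matrices. Hence $\sigma=\sigma_a+\sigma_b$.

We next determine which values of $q$ occur. Both $q_i$ are spacelike. If one of them were future directed and timelike or null, the photon or the proton could decay into a heavier state. If one were past directed or zero, the other would be future directed and timelike, since $q_1+q_2=p_2$.

In the $\bar T_{cc}$ rest frame, let $\bm q_1=-\bm q_2$ point along the third axis and let $E_i$ be the meson energies. From $E_1+E_2=M$ and $\tau_i=q^2-E_i^2$ we obtain
\begin{equation}
q^2=K^2+\frac{(\tau_1-\tau_2)^2}{4M^2},\quad K^2\equiv\frac{M^2}{4}+\frac{\tau_1+\tau_2}{2}.
\end{equation}
Therefore, at every point of phase space and every energy,
\begin{equation}
q\ge K>M/2 .\label{eq:qmin}
\end{equation}

Let $v^\pm=v^0\pm v^3$ and $Z=q_1^+q_2^-=(E_1+q)(E_2+q)$. Then
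\begin{equation}
Z=\frac{M^2}{4}+K^2+Mq,\qquad Z-\frac{\tau_1\tau_2}{Z}=2Mq .
\end{equation}
Also $Z=Mq_2^-+\tau_2$ with $q_2^->M$. It follows that
\begin{equation}
Z\ge\Big(K+\frac M2\Big)^2,\quad Z\ge 2Mq\ge2M\sqrt{\tau_1},\quad Z\ge M^2+\tau_2 .\label{eq:Z}
\end{equation}

The rest of the kinematics is expressed through
\begin{equation}
X_1=1+\frac{m^2}{\tau_1},\qquad X_2=\frac{C+\sqrt{C^2+4m_p^2\tau_2}}{2\tau_2}\ge\frac{C}{\tau_2}.\label{eq:X}
\end{equation}
Put $k_1^+=\chi_1q_1^+$ and $k_2^-=\chi_2q_2^-$. The mass-shell conditions are $2k_1\cdot q_1=-\tau_1X_1$ and $2k_2\cdot q_2=-C$. They fix the momenta transverse to $\bm q_1$ in the rest frame:
\begin{equation}
k_{1T}^2=\tau_1\chi_1(\chi_1-X_1),\quad k_{2T}^2=\tau_2\chi_2^2-C\chi_2-m_p^2 .\label{eq:kT}
\end{equation}
Thus $\chi_i\ge X_i$. The same conditions give
\begin{align}
\nu\equiv2k_1\cdot q_2&=X_1Z+2Mq(\chi_1-X_1),\label{eq:nu}\\
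2k_2\cdot q_1&=X_2Z-\frac{m_p^2\tau_1}{X_2Z}+2Mq(\chi_2-X_2).
\end{align}
We define $Y>0$ by $2k_2\cdot q_1=Y-m_p^2\tau_1/Y$. Then $\nu\ge X_1Z$ and $Y\ge X_2Z$.

The upper limits of $\nu$ and $Y$ come from the momenta transverse to the collision axis. With $\xi_a=X_2\nu/S$ and $\xi_b=X_1Y/S$ these are
\begin{align}
p_{3\perp}^2&=\tau_2-C\,\xi_a/X_2-m_p^2\,\xi_a^2/X_2^2,\\
p_{1\perp}^2&=\tau_1(1-\xi_b)\big(1+m_p^2\tau_1\xi_b/Y^2\big).\label{eq:pperp}
\end{align}
They are nonnegative for $\xi_{a,b}\le1$. Each of $\xi_a$ and $\xi_b$ therefore ranges over $[\rho,1]$, where
\begin{equation}
\rho=X_1X_2Z/S .
\end{equation}

Now split the three-body phase space into two two-body ones. Each contributes $d\tau/(8\pi\lambda^{1/2})$, with $\lambda$ the K\"all\'en function of its incoming momenta. For $s_2=(p_2+p_3)^2$ this gives
\begin{equation}
d\Phi_3=\frac{d\tau_1d\tau_2\,ds_2}{128\pi^3S\,\lambda^{1/2}(s_2,-\tau_1,m_p^2)}=\frac{d\tau_1d\tau_2}{128\pi^3S}\frac{d\xi_b}{\xi_b},
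\end{equation}
since $\lambda^{1/2}=Y+m_p^2\tau_1/Y$. Splitting with $s_1=(p_1+p_2)^2$, for which $\lambda^{1/2}=\nu$, gives the same measure in $\xi_a$. This logarithmic form of phase space is known from multiperipheral kinematics~\cite{BCP,BK}. We shall see that each squared amplitude depends only on $\tau_1$, $\tau_2$ and its own $\xi$. Hence, for $n=a,b$,
\begin{equation}
\sigma_n=\frac{1}{256\pi^3S^2}\int_{\rho<1}\!d\tau_1d\tau_2\int_\rho^1\frac{d\xi_n}{\xi_n}\,\overline{|{\cal M}_n|^2}.\label{eq:exact}
\end{equation}

The condition $\rho\le1$ sharpens Eq.~(\ref{eq:qmin}). Let $m_0^2=m\sqrt{\delta\Sigma}=3.90$ GeV$^2$ and $x=K-M/2$. The Cauchy-Schwarz inequality gives $X_1X_2\ge(1+m_0^2/\sqrt{\tau_1\tau_2})^2$, and $\sqrt{\tau_1\tau_2}\le x(K+M/2)$. With Eq.~(\ref{eq:Z}) we get $\sqrt S\ge M+x+m_0^2/x$, and so
\begin{equation}
K\ge K_{\min}=\tfrac12\Big[\sqrt S-\sqrt{(\sqrt S-M)^2-4m_0^2}\Big].\label{eq:Kmin}
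\end{equation}

We evaluate the spin sums in the $\bar T_{cc}$ rest frame. In graph $a$ the baryon line gives $\tau_2+\delta^2$. The photon vertex is the three-vector $\bm\epsilon\times(k_1^0\bm q_1-E_1\bm k_1)$, whose average square is $(k_1\cdot q_1)^2+q^2k_{1T}^2/2$. Using Eqs.~(\ref{eq:kT}) and (\ref{eq:nu}), with $R=\xi_a/\rho$,
\begin{align}
\overline{|{\cal M}_a|^2}&=(g_\gamma g_Pg_a)^2|f|^2{\cal D}_*^2(\tau_1){\cal D}^2(\tau_2)(\tau_2+\delta^2)\nonumber\\
&\times\frac{\tau_1X_1^2}{4}\Big[\tau_1+\frac{qZ}{M}(R-1)+\frac{Z^2}{2M^2}(R-1)^2\Big].\label{eq:Ma}
\end{align}
In graph $b$ we need the spatial trace ${\cal N}$ of the baryon tensor:
\begin{align}
\overline{|{\cal M}_b|^2}&=(eg_Vg_b)^2|f|^2{\cal D}^2(\tau_1){\cal D}_*^2(\tau_2)\,2p_{1\perp}^2\,{\cal N},\label{eq:Mb}\\
{\cal N}&=4\bm k_2^2+4(H\Sigma-1)\,\bm k_2\!\cdot\bm q_2+3(\tau_2+\delta^2)\nonumber\\
&\quad+(H^2\tau_2+H^2\Sigma^2-4Hm_p)\,q^2 .
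\end{align}
Here $2Mk_2^0=Y-m_p^2\tau_1/Y-C$ and $\bm k_2\cdot\bm q_2=k_2^0E_2+C/2$. Equations (\ref{eq:exact}), (\ref{eq:Ma}) and (\ref{eq:Mb}) are exact for any $f$, ${\cal D}$ and ${\cal D}_*$, and the $\xi$ integrals are elementary.

Both kernels can be bounded by products. By Eq.~(\ref{eq:Z}), the bracket in Eq.~(\ref{eq:Ma}) is at most $(Z^2/4M^2)[1+2R(R-1)]$. Its integral obeys
\begin{align}
\rho^2\!\int_1^{1/\rho}\!\frac{dR}{R}[1+2R(R-1)]&=(1-\rho)^2-\rho^2\ln\rho\nonumber\\
&\le1-\rho\equiv h_a(\rho).
\end{align}

For graph $b$ we have $H\Sigma=1.076$, $H^2=0.1113$ GeV$^{-2}$ and $H^2\Sigma^2<4Hm_p$. Since $|\bm k_2|\le(Y-C)/2M$ and $q\le Y/2M$,
\begin{equation}
M^2{\cal N}\le(Y-C)^2+3M^2C+\Big(H\Sigma-1+\frac{H^2\tau_2}{4}\Big)Y^2 .
\end{equation}
Equations (\ref{eq:Z}) and (\ref{eq:X}) give $Y\ge C(1+M^2/\tau_2)$. Therefore
\begin{equation}
2Y-C\ge C\Big(1+\frac{2M^2}{\tau_2}\Big)\ge\big(\sqrt{\delta\Sigma}+\sqrt2M\big)^2>3M^2,
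\end{equation}
and so $(Y-C)^2+3M^2C\le Y^2$. The last factor in Eq.~(\ref{eq:pperp}) is at most $1+m_p^2/4M^2=1.015$. Together these yield
\begin{equation}
p_{1\perp}^2{\cal N}\le\tau_1(1-\xi_b)\frac{Y^2}{M^2}L(\tau_2),\quad L(\tau)=1.1+\frac{0.03\,\tau}{{\rm GeV}^2}.
\end{equation}
The remaining integral is $\int_\rho^1\xi(1-\xi)d\xi=h_b(\rho)/6$, with $h_b=(1-\rho)^2(1+2\rho)$.

We set $h_n=0$ for $\rho>1$, so that $0\le h_n\le1$. Then at every energy
\begin{equation}
\sigma_n\le c_n\int_0^\infty\! d\tau_1d\tau_2\,w_{n1}(\tau_1)\,w_{n2}(\tau_2)\,|f|^2h_n(\rho),\label{eq:master}
\end{equation}
where
\begin{align}
c_a&=\frac{(g_\gamma g_Pg_a)^2}{4096\pi^3M^2},& c_b&=\frac{(eg_Vg_b)^2}{768\pi^3M^2},\nonumber\\
w_{a1}&=\tau{\cal D}_*^2,& w_{a2}&=(\tau+\delta^2){\cal D}^2/X_2^2,\nonumber\\
w_{b1}&=\tau{\cal D}^2/X_1^2,& w_{b2}&=L\,{\cal D}_*^2 .
\end{align}
As $s\to\infty$ the terms quadratic in $R$ and $Y$ dominate. By dominated convergence, the limit of $\sigma_n$ equals the right side of Eq.~(\ref{eq:master}) with $h_n$ and $L$ replaced by 1.

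The last ingredient is a bound on the vertex. Let the molecule be the $S$-wave ground state of a local potential $V(r)$, and put $U=-2\mu V$ with $\mu$ the reduced mass. Its radial function $u>0$ obeys
\begin{equation}
u''=(\gamma^2-U)u,\quad u(0)=0,\quad u\to Ne^{-\gamma r}\ \ (r\to\infty).
\end{equation}
The vertex is the momentum-space wave function with its pole factor $N/(q^2+\gamma^2)$ removed:
\begin{equation}
f(q)=\frac1N\int_0^\infty\frac{\sin qr}{q}\,U(r)u(r)\,dr .
\end{equation}
We assume that $U$ is integrable and of bounded variation, that $U\le\kappa^2$, and that $U\ge0$ outside a possible repulsive core. For $q>\kappa$ we claim
\begin{equation}
|f(q)|\le\int_0^\infty|dG(r)|,\qquad G=\frac{U}{q^2+\gamma^2-U}.\label{eq:TV}
\end{equation}

To prove this, let $B=u'\sin qr-qu\cos qr$. It vanishes at $r=0$ and at infinity, and $B'=(q^2+\gamma^2-U)u\sin qr$. Integration by parts gives
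\begin{equation}
qNf(q)=\int G\,dB=-\int B\,dG .
\end{equation}
It remains to show $|B|\le qN$. We have $B^2\le I\equiv u'^2+q^2u^2$, and
\begin{equation}
I'=2(q^2+\gamma^2-U)\,uu'
\end{equation}
has the sign of $u'$. Since $I$ increases near the origin and vanishes at infinity, its maximum lies at a point $r_0$ with $u'(r_0)=0$. There $I=q^2u^2(r_0)$.

The point $r_0$ is outside the core, because $u''>0$ and hence $u'>0$ inside it. For $r\ge r_0$,
\begin{equation}
\big[e^{-\gamma r}(u'+\gamma u)\big]'=-e^{-\gamma r}Uu\le0 ,
\end{equation}
and the bracket vanishes at infinity. Thus $u'+\gamma u\ge0$, and $e^{\gamma r}u$ increases to $N$. Hence $u(r_0)\le N$, which proves Eq.~(\ref{eq:TV}).

For an attractive monotonic potential of depth $V_0$, the function $G$ falls monotonically to zero. With $\kappa^2=2\mu V_0$ we obtain
\begin{equation}
|f(q)|\le\frac{\kappa^2}{q^2-\kappa^2},\label{eq:sharp}
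\end{equation}
whatever the range and shape of the potential. The constant cannot be improved. A square well with $\gamma\to0$ has $f=-\kappa^2\cos(\pi q/2\kappa)/(q^2-\kappa^2)$, which attains the bound at $q=2\kappa,4\kappa,\dots$. For a repulsive core followed by a single minimum, Eq.~(\ref{eq:TV}) gives the same bound with numerator $2\kappa^2+|U(0)|$.

\section{RESULTS}\label{sec:res}

Two inputs remain to be chosen, the parameter $\alpha$ and the vertex. We take $\alpha=1.7$, the larger value in Ref.~\cite{Huang}, so that $\Lambda=2.244$ GeV and $\Lambda_*=2.384$ GeV. The form factors increase with $\alpha$, so our limits also hold for every smaller positive $\alpha$.

We describe the vertex by one number $\beta$, such that throughout the physical region
\begin{equation}
|f|\le\frac{\beta^2}{y},\qquad y=K^2-\kappa_0^2,\quad\kappa_0=1~{\rm GeV}.\label{eq:beta}
\end{equation}
By Eq.~(\ref{eq:qmin}), the usual molecular vertices all satisfy this condition.

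(i) An attractive monotonic potential with $\kappa\le\kappa_0$, that is $V_0\le516$ MeV, has $\beta=\kappa\le1$ GeV. The four-Gaussian fit to the lattice potential of Ref.~\cite{HAL} is monotonic and has $V_0=494$ MeV. It gives a virtual state just short of binding, and we use it only as a benchmark for the depth. For $\kappa_0<\kappa<M/2$ one can take $\beta^2=\kappa^2(M^2-4\kappa_0^2)/(M^2-4\kappa^2)$. For example, $V_0=600$ MeV gives $\beta^4=1.53$ GeV$^4$.

(ii) The Yamaguchi vertex~\cite{Yamaguchi} $f=(\Lambda_T^2-\gamma^2)/(\Lambda_T^2+q^2)$ has $\beta=\Lambda_T$. Its weak-binding effective range is $3/\Lambda_T$, and the lattice value 1.12 fm~\cite{HAL} gives $\beta=0.53$ GeV.

(iii) A Gaussian $f=e^{-(q^2+\gamma^2)/\Lambda_T^2}$ with $\Lambda_T\le1$ GeV has $\beta^2=0.065$ GeV$^2$. This is the value of $y\,e^{-K^2/\kappa_0^2}$ at $K=M/2$, where it is largest.

(iv) The chiral unitary approach with a cutoff has $f=\theta(q_{\max}-q)$~\cite{Gamermann}. The calculation from which $g_{a,b}$ are taken needs $q_{\max}=415$ MeV in this scheme~\cite{Feijoo}. Since $q_{\max}<M/2$, both graphs vanish at all energies.

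A first limit follows at once from Eq.~(\ref{eq:Kmin}):
\begin{equation}
\frac{\sigma}{\sigma|_{f=1}}\le\frac{\beta^4}{(K_{\min}^2-\kappa_0^2)^2}.\label{eq:ratio}
\end{equation}
It holds for any form factors and couplings, and for any gauge-invariant completion that shares the factor $f$.

For absolute limits we use Eq.~(\ref{eq:master}). With $\tau_0=M^2/4-\kappa_0^2=2.754$ GeV$^2$, we have $y^2\ge(\tau_1+\tau_0)(\tau_2+\tau_0)$. Together with $h_n\le1$ this gives
\begin{equation}
\sigma_n\le\beta^4c_nJ^{(0)}_{n1}J^{(0)}_{n2},\qquad J^{(0)}_{ni}=\int_0^\infty\!\frac{w_{ni}\,d\tau}{\tau+\tau_0}.\label{eq:J0}
\end{equation}

At low energy a better limit follows from $h_n\le\eta_n\rho^{-4}$, with $\eta_a=0.082$ and $\eta_b=0.052$. These numbers bound the maxima of $\rho^4h_n$, which lie at $\rho=4/5$ and $\rho=(1+\sqrt{15})/7$. The Cauchy-Schwarz inequality gives $K\ge(\sqrt{8y}+\kappa_0)/3$. Then Eq.~(\ref{eq:Z}) and $(A+A')^2\ge4AA'$ imply
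\begin{equation}
Z\ge\frac{8\sqrt2}{3}\Big(\frac M2+\frac{\kappa_0}{3}\Big)\sqrt y\ge z_0\sqrt y,\quad z_0=8.56~{\rm GeV}.
\end{equation}
Hence
\begin{gather}
\sigma_n\le\beta^4c_n\eta_n\Big(\frac{S}{z_0}\Big)^4J^{(4)}_{n1}J^{(4)}_{n2},\nonumber\\
J^{(4)}_{ni}=\int_0^\infty\!\frac{w_{ni}\,d\tau}{X_i^4(\tau+\tau_0)^2}.\label{eq:J4}
\end{gather}

Replacing $X_2$ by its lower bound $C/\tau$ makes every integrand rational. H\"older's inequality states that $\prod_{i=1}^{P}(\tau+d_i)\ge(\tau+\bar d)^P$, where $\bar d$ is the geometric mean of the $d_i$. Therefore
\begin{equation}
\int_0^\infty\!\frac{\tau^\ell\,d\tau}{\prod_{i=1}^P(\tau+d_i)}\le\frac{\ell!\,(P-\ell-2)!}{(P-1)!\;\bar d^{\,P-\ell-1}} .\label{eq:holder}
\end{equation}
As an example, $J^{(4)}_{b1}$ has $\ell=7$ and $P=12$. The $d_i$ are $m^2$ eight times, $\Lambda^2$ twice and $\tau_0$ twice, so that $J^{(4)}_{b1}\le(\Lambda^2-m^2)^2/(1320\,\bar d^{\,4})$. All the values are listed in Table~\ref{tab:J}.

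\begin{table}[t]
\caption{Upper bounds on the integrals from Eq.~(\ref{eq:holder}), in GeV units, with $\bar d$ in parentheses. The column $J^{\rm pt}=\int w_{ni}\,d\tau$ applies to $f=1$.}\label{tab:J}
\begin{ruledtabular}
\begin{tabular}{cccc}
$ni$ & $10^{3}J^{\rm pt}$ & $10^{4}J^{(0)}$ & $10^{6}J^{(4)}$\\ \hline
$a1$ & 19.7 (4.792) & 28.6 (4.289) & 26.3 (3.781)\\
$a2$ & 8.45 (4.246) & 9.04 (3.991) & 9.01 (3.981)\\
$b1$ & 7.60 (3.949) & 7.48 (3.751) & 11.1 (3.571)\\
$b2$ & 9.59 (4.792) & 22.8 (4.289) & 4.51 (4.125)
\end{tabular}
\end{ruledtabular}
\end{table}

In GeV units the prefactors are $c_a=2.823\times10^{-5}$ and $c_b=1.066\times10^{-4}$, and $1~{\rm GeV}^{-2}=3.894\times10^{11}$ fb. Let $S_*=120.12$ GeV$^2$ be the value of $S$ at $\sqrt s=11$ GeV. Our main result is
\begin{equation}
\boxed{\ \sigma\le\Big(\frac{\beta}{\rm GeV}\Big)^4\min\Big\{12.5~{\rm fb}\,\Big(\frac{S}{S_*}\Big)^4,\ 100~{\rm fb}\Big\}\ }\label{eq:main}
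\end{equation}
Graphs $a$ and $b$ contribute 8.3 and 4.2 fb to the first limit, and 28.5 and 70.8 fb to the second.

Table~\ref{tab:cmp} compares Eq.~(\ref{eq:main}) with the published values. At 10 and 11 GeV these exceed the limit for the whole class $V_0\le516$ MeV by factors of about 73 and 56. The standard smooth vertices give much less. For the Yamaguchi vertex the limits are 1.0 fb at 11 GeV and 8 fb at any energy. For the Gaussian they are 0.06 fb and 0.5 fb. The predictions of Refs.~\cite{UPC,Paryev} are linear in the elementary cross section and must be reduced correspondingly.

\begin{table}[t]
\caption{Lower limit on the relative momentum, and upper limits (\ref{eq:ratio}) and (\ref{eq:main}) for $\beta=1$ GeV. The earlier value at 8.5 GeV is from the parametrization in Ref.~\cite{Paryev}. The others are from Ref.~\cite{Huang}, the last one at 50 GeV.}\label{tab:cmp}
\begin{ruledtabular}
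\begin{tabular}{ccccc}
$\sqrt s$ (GeV) & $q$ (GeV) & $\sigma/\sigma|_{f=1}$ & $\sigma$ (fb) & earlier (fb)\\ \hline
8.5 & $>3.07$ & $<0.015$ & $<1.6$ & 49\\
10 & $>2.66$ & $<0.027$ & $<5.8$ & 426\\
11 & $>2.53$ & $<0.034$ & $<12.5$ & 700\\
any & $>1.93$ & $<0.14$ & $<100$ & $\sim1000$
\end{tabular}
\end{ruledtabular}
\end{table}

For $f=1$, Table~\ref{tab:J} gives $\sigma\le4.9$ pb at all energies. This is on the picobarn scale of Ref.~\cite{Huang}, and the suppression we find comes mainly from the vertex.

Near threshold the cross section is known explicitly. Let $\varepsilon=\sqrt s-W_0$, with $W_0=m+M+m_\Lambda=8.031$ GeV. Graph $b$ is of order $\varepsilon^3$, because $p_{1\perp}^2=O(\varepsilon)$. For graph $a$ we set $R=1$, $\tau_1=11.32$ GeV$^2$ and $\tau_2=12.50$ GeV$^2$ in Eq.~(\ref{eq:Ma}). With $\Phi_3\simeq\varepsilon^2\sqrt{mMm_\Lambda}/(64\pi^2W_0^{3/2})$, the leading term is
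\begin{equation}
\sigma\simeq44~{\rm fb}\;|f(3.96~{\rm GeV})|^2\,(\varepsilon/{\rm GeV})^2 .
\end{equation}
For $\beta=1$ GeV the coefficient of $(\varepsilon/{\rm GeV})^2$ is below 0.21 fb.

One may ask whether the monopoles in ${\cal D}$ and ${\cal D}_*$ already represent the $T_{cc}$ vertex. They were fixed from data that do not involve the $T_{cc}$~\cite{Huang}, and they are needed at the outer vertices. For instance, the probability of a $\Lambda_c\bar D^0$ fluctuation of the proton, obtained from the Sullivan flux~\cite{Sullivan}, is $(g_P^2/32\pi^2)\int w_{a2}\,d\tau$. This is about 0.5\% with the monopole, the order of magnitude found for intrinsic charm~\cite{NNPDF}, and it diverges without it.

Regge or absorptive corrections that multiply the two graphs by factors of modulus at most one can only lower the cross section, so they preserve Eq.~(\ref{eq:main}). The updated couplings 3.88 and 4.14 GeV of Ref.~\cite{Feijoo} would raise the limits by 12\%.

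The limits apply to the double-exchange mechanism with an instantaneous $S$-wave vertex. They do not cover other mechanisms, such as photon absorption on the $\bar T_{cc}$ or $\Lambda_c$, exchange currents or rescattering on the spectators. The absolute numbers also depend on the outer form factors and on the minimal current (\ref{eq:j}), whereas Eqs.~(\ref{eq:Kmin}) and (\ref{eq:ratio}) do not. A potential model is not expected to be accurate at $q>M/2$, so Eq.~(\ref{eq:main}) states what such a molecular description can supply. A larger measured rate would point to additional short-distance dynamics or to another mechanism.

\section{SUMMARY}\label{sec:sum}

We have recalculated the double-exchange contribution to $\gamma p\to D^{+}\bar T^{-}_{cc}\Lambda_c^{+}$ with a conserved current and an arbitrary $T_{cc}DD^*$ vertex. The cross section is given exactly by Eqs.~(\ref{eq:exact}), (\ref{eq:Ma}) and (\ref{eq:Mb}). It depends on the $T_{cc}$ wave function only at relative momenta above $M/2$. Two wave functions that agree there give the same cross section, however different their long-distance parts are. The total rate therefore does not measure the molecular component.

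At these momenta the vertex of a state bound by an attractive monotonic potential obeys the sharp inequality (\ref{eq:sharp}). For depths up to the lattice value, the cross section is at most 12.5 fb at 11 GeV and 0.10 pb at any energy. With the cutoff wave function of the chiral unitary approach it is zero. These limits replace the picobarn estimate for this mechanism in planning searches at EicC and the EIC, in ultraperipheral collisions and on nuclei.

\end{document}
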